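\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Nil}{Nil}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Unimodular rows over Laurent polynomial rings]{On unimodular rows over Laurent polynomial rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unimodular rows, stably free modules, Laurent polynomial rings, Krull dimension, stable range}

\begin{abstract}
Let $R$ be a commutative ring of finite Krull dimension $d$, not necessarily Noetherian. Abedelfatah showed that the unimodular rows over $R[X,X^{-1}]$ of any given length $\geq d+2$ form a single elementary orbit. We give a short, self-contained proof. The key observation is that killing one primitive Laurent polynomial and inverting the monic polynomials with constant term $1$ leaves a ring of dimension less than $d$.
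\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative with $1$, multiplicative sets contain $1$, and $\dim$ is the Krull dimension, the zero ring having dimension $-1$. Throughout, $R$ is a nonzero ring of finite dimension $d$. A row $f=(f_0,\dots,f_n)$ over a ring $T$ is \emph{unimodular} if the ideal $\langle f_0,\dots,f_n\rangle$ is $T$. These rows form the set $\Um_{n+1}(T)$. The group $\E_{n+1}(T)$, generated by the matrices that differ from the identity in one off-diagonal entry, acts on this set from the right. We write $f\sim g$ for rows in the same orbit, and put $e_1=(1,0,\dots,0)$.

For Noetherian rings the basic result comes from \cite{Su}.

\begin{thm}[Suslin]
Suppose that $R$ is Noetherian and that $T$ is a polynomial ring over $R$ in finitely many variables, some of which may be inverted. If $n\geq\max(2,d+1)$, then $f\sim e_1$ for every $f\in\Um_{n+1}(T)$.
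\end{thm}

For one polynomial variable, the Noetherian hypothesis was removed in \cite{Ye}.

\begin{thm}[Yengui]\label{yengui}
If $n\geq d+1$, then $f\sim e_1$ for every $f\in\Um_{n+1}(R[X])$.
\end{thm}

Our purpose is to give a simpler proof of the Laurent analogue, which is the main theorem of \cite{Ab}.

\begin{thm}[Abedelfatah]\label{main}
If $n\geq d+1$, then $\E_{n+1}(R[X,X^{-1}])$ acts transitively on $\Um_{n+1}(R[X,X^{-1}])$.
\end{thm}

The proof in \cite{Ab} follows Yengui. It is an induction on $d$, inside which run two inductions on numbers of nonzero coefficients. In these, sequences of elementary operations are rewritten so as to control extreme coefficients, a device due to Roitman \cite{Ro}. A theorem of Rao \cite{Ra} is also used. Gupta's generalization to projective modules \cite[Theorem 3.20]{Gu} relies on the same rewriting and on similar inductions. Keshari's generalization \cite{Ke} takes Theorem \ref{main} as an input, and Mnif and Amidou \cite{MA} treat the case $d\leq1$.

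We return instead to the plan familiar from the Noetherian case: first produce a monic entry, then use it. Let $S$ be the set of monic polynomials with constant term $1$. The obstacle is that $S^{-1}R[X,X^{-1}]$ has dimension $\dim R[X]-1$ (see \cite[Lemma 2.13]{Gu}, after \cite{BC}). This is $d$ for Noetherian $R$, but it can be as large as $2d$ in general \cite{Se}. Our observation is that the excess disappears modulo a single primitive Laurent polynomial (Lemma \ref{key}), and that any entry of a unimodular row can be made primitive at once. One application of the stable range theorem then gives a monic entry. This replaces all the nested inductions and the rewriting.

Section 2 contains known results, with full proofs, so that nothing beyond basic commutative algebra is assumed. Unlike \cite{Ab}, we use prime ideals freely and do not aim at a constructive argument.

\section{Preliminaries on unimodular rows}

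Changing one entry of a row by an element of the ideal generated by the other entries does not change the orbit. In particular, a row of length at least $2$ with an invertible entry is equivalent to $e_1$. We also recall that an ideal disjoint from a multiplicative set lies in a prime ideal disjoint from that set.

The first lemma is the non-Noetherian stable range theorem \cite{He,CLQ}, in the localized form found in \cite[Proposition 2.3]{Ab} and \cite[Theorem 2.4]{Gu}. The set $S'$ in the proof is a version of the boundary monoid of \cite{CLR}.

\begin{lem}\label{stable}
Let $S$ be a multiplicative set in a ring $T$, and let $m>\dim S^{-1}T$. If $\langle a_0,\dots,a_m\rangle$ meets $S$, then so does $\langle a_1+b_1a_0,\dots,a_m+b_ma_0\rangle$ for suitable $b_1,\dots,b_m\in T$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=0$, then $S^{-1}T=0$, so the zero ideal meets $S$. For $m\geq1$, consider the multiplicative set
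\[
S'=\{a_m^j(s+a_mt) : j\geq0,\ s\in S,\ t\in T\}.
\]
If a prime $P$ is disjoint from $S'$, then $a_m\notin P$ and $P+a_mT$ is disjoint from $S$. So $P$ is strictly contained in a prime disjoint from $S$. Hence $\dim S'^{-1}T<m-1$.

The ideal $\langle a_0,\dots,a_{m-1}\rangle$ meets $S+a_mT\subseteq S'$. By induction there are $b_1,\dots,b_{m-1}$ such that the ideal generated by the $a_i+b_ia_0$, $1\leq i<m$, contains an element $a_m^j(s+a_mt)$ of $S'$. Put $b_m=s+a_mt$.

Suppose that a prime $P$ disjoint from $S$ contains $a_i+b_ia_0$ for all $1\leq i\leq m$. Then $P$ contains $a_m^jb_m$ and $a_m+b_ma_0$, hence both $a_m$ and $b_ma_0$. Since $b_m\equiv s\not\equiv0\pmod P$, it contains $a_0$, and therefore every $a_i$. This contradicts the hypothesis.
\end{proof}

The next lemma is a variant of Suslin's argument on leading coefficients; see \cite[\S4, Lemma 1]{Ba}.

\begin{lem}\label{leading}
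Let $I$ be an ideal of $R[X]$ and let $k\geq1$. Suppose that, for each maximal ideal $\m$ of $R$, some polynomial in $I$ has degree $<k$ and leading coefficient outside $\m$. Then every polynomial is congruent modulo $I$ to a monic polynomial of degree $k-1$.
\end{lem}

\begin{proof}
The coefficients of $X^{k-1}$ in the members of $I$ of degree $<k$ form an ideal of $R$. Multiplying the given polynomials by powers of $X$, we see that it lies in no maximal ideal. So $I$ contains a monic $g$ of degree $k-1$. Any polynomial is congruent to $g$ plus its remainder on division by $g$.
\end{proof}

For $n\geq2$, the following proposition holds with no bound on the dimension, by Rao \cite{Ra}. In our range it has a direct proof. The idea of applying the stable range theorem to the coefficients of a row is Roitman's \cite[Theorem 5]{Ro}.

\begin{prop}\label{monic}
If $n\geq d+1$ and $f\in\Um_{n+1}(R[X])$ has a monic entry, then $f\sim e_1$.
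\end{prop}

\begin{proof}
We may assume that $R$ is reduced: elementary matrices lift from $(R/\Nil R)[X]$ to $R[X]$, and a row congruent to $e_1$ modulo nilpotents has an invertible entry.

We use induction on the degree $k$ of the monic entry. Its position plays no role, so we call it $f_0$. If $k=0$, then $f_0=1$ and we are done. Let $k\geq1$. Dividing by $f_0$, we arrange that $\deg f_i<k$ for $i\geq1$. It suffices to find an equivalent row with a monic entry of degree $k-1$. Below, $\m$ is an arbitrary maximal ideal of $R$, and a bar denotes reduction modulo $\m$.

\emph{Case 1: $k=1$ or $n=1$.} Since $\bar f_0$ is not a unit, $\bar f_i\neq0$ for some $i\geq1$. If $k=1$, then $f_i$ is a constant outside $\m$. If $n=1$, then $d=0$ and $R_\m$ is a field. So some $t\notin\m$ annihilates those coefficients of $f_i$ that lie in $\m$, and $tf_i$ has leading coefficient outside $\m$. Either way, Lemma \ref{leading} applies to $\langle f_1,\dots,f_n\rangle$, and we can replace $f_0$ by a monic polynomial of degree $k-1$.

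\emph{Case 2: $k\geq2$ and $n\geq2$.} Let $r\in R$ be the resultant of $f_0$ and $f_1$, that is, the determinant of multiplication by $f_1$ on the free $R$-module $R[X]/\langle f_0\rangle$. By the Cayley--Hamilton theorem, $r\in\langle f_0,f_1\rangle$. Let $a_1,\dots,a_m$ be the coefficients of $1,X,\dots,X^{k-1}$ in $f_2,\dots,f_n$, so that
\[
m=(n-1)k\geq 2(n-1)\geq n>d.
\]
If all the $a_i$ lie in $\m$, then $\bar f_0$ and $\bar f_1$ are coprime, and so $r\notin\m$. Thus $\langle r,a_1,\dots,a_m\rangle=R$. By Lemma \ref{stable} with $S=\{1\}$, we can add multiples of $r$ to the $a_i$ so that they generate $R$. This changes $f_2,\dots,f_n$ by elements of $\langle f_0,f_1\rangle$, so it preserves the orbit, and the degrees remain less than $k$.

Now, for each $\m$, some $\bar f_i$ with $i\geq2$ is nonzero, say of degree $j<k$. The remainder of $X^{k-1-j}f_i$ on division by $f_0$ reduces modulo $\m$ to $X^{k-1-j}\bar f_i$. So this remainder has degree $k-1$ and leading coefficient outside $\m$. Hence Lemma \ref{leading} applies to $\langle f_0,f_2,\dots,f_n\rangle$, and we can replace $f_1$ by a monic polynomial of degree $k-1$.
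\end{proof}

\section{The main results}

\begin{defns}
Put $A=R[X,X^{-1}]$. An element of $A$ is \emph{primitive} if its coefficients generate the unit ideal of $R$. From now on, $S$ is the multiplicative set of monic polynomials in $R[X]$ with constant term $1$. The same letter denotes its image in a quotient of $A$.
\end{defns}

The nearest precedents we know for the next lemma are \cite[Propositions 3.8 and 3.9]{Gu}. There a drop in dimension is obtained modulo an entry that has first been brought, by Roitman's rewriting, to a special form involving an element of the Jacobson radical. Inverting $S$ makes such preparation unnecessary.

\begin{lem}\label{key}
If $h\in A$ is primitive, then $\dim S^{-1}(A/hA)<d$.
\end{lem}

\begin{proof}
Let $P_0\subsetneq\dots\subsetneq P_l$ be primes of $A$ that contain $h$ and are disjoint from $S$, and put $\p_i=P_i\cap R$. We must show that $l<d$. For this it suffices to prove that the $\p_i$ are distinct and that $\p_l$ is not maximal.

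Let $\p$ be a prime of $R$, and let $K$ be the fraction field of $R/\p$. Since $h$ is primitive, its image $\bar h$ in the principal ideal domain $K[X,X^{-1}]$ is nonzero. The primes of $A$ that lie over $\p$ and contain $h$ correspond to the primes of $K[X,X^{-1}]$ containing $\bar h$, so there are no strict inclusions among them. Hence the $\p_i$ are distinct.

Suppose that $\p=\p_l$ is maximal, so that $K=R/\p$. After multiplication by a unit of $K[X,X^{-1}]$, the element $\bar h$ becomes a polynomial with constant term $1$ and some leading coefficient $c\neq0$. After a further multiplication by $1+c^{-1}X$, it is monic with constant term $1$. Lift this polynomial to an element $s\in S$. Then $s\in hA+\p A\subseteq P_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=(f_0,\dots,f_n)\in\Um_{n+1}(A)$, where $n\geq d+1$. We show that $f\sim e_1$.

\emph{Step 1: make $f_0$ primitive.} Since $f$ is unimodular, the coefficients of all its entries together generate $R$. For large $N$, no two summands of
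\[
f_0+X^Nf_1+X^{2N}f_2+\dots+X^{nN}f_n
\]
involve the same power of $X$. So this sum is primitive, and we replace $f_0$ by it.

\emph{Step 2: make $\langle f_0,\dots,f_{n-1}\rangle$ meet $S$.} The images of $f_1,\dots,f_n$ generate the unit ideal of $T=A/f_0A$, and $\dim S^{-1}T<d\leq n-1$ by Lemma \ref{key}. Apply Lemma \ref{stable} to $T$ with $m=n-1$ and with $f_n$ in the role of $a_0$. After adding suitable multiples of $f_n$ to $f_1,\dots,f_{n-1}$, the ideal $\langle f_0,\dots,f_{n-1}\rangle$ contains some $s\in S$.

\emph{Step 3: pass to $R[X]$.} Write $s=1-Xq$ with $q\in R[X]$. Then $X^{-1}\equiv q\pmod{sA}$, so every element of $A$ is congruent modulo $sA$ to a polynomial. Applying this to $X^{-1}(f_n-1)$ gives $f_n\equiv1+Xp\pmod{sA}$ with $p\in R[X]$. We may therefore replace $f_n$ by $1+Xp+X^Ns$, which lies in $S$ for large $N$.

Now that $f_n\in S$, the same reasoning lets us replace $f_0,\dots,f_{n-1}$ by polynomials congruent to them modulo $f_nA$. The ideal of $R[X]$ generated by the new entries contains a power of $X$, because the row is unimodular over $A$. It also contains $f_n\in1+XR[X]$, so it is the unit ideal. Thus the row lies in $\Um_{n+1}(R[X])$ and has a monic entry. By Proposition \ref{monic}, it is equivalent to $e_1$.
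\end{proof}

\begin{cor}
A finitely generated stably free $R[X,X^{-1}]$-module of rank $n>d$ is free.
\end{cor}

\begin{proof}
Let $M\oplus A^j\cong A^{n+j}$ with $j\geq1$. Then $M\oplus A^{j-1}$ is isomorphic to the kernel of a unimodular row of length $n+j\geq d+2$. This row is equivalent to $e_1$, so $M\oplus A^{j-1}\cong A^{n+j-1}$. Repeat until $j=0$.
\end{proof}

\begin{rem}
The same argument proves Theorem \ref{yengui}. Take $A=R[X]$ and let $S$ consist of all monic polynomials. Lemma \ref{key} still holds, since a nonzero polynomial over a field is a unit multiple of a monic one. Steps 1 and 2 are unchanged, and in Step 3 one simply replaces $f_n$ by the monic polynomial $f_n+X^Ns$, with $N$ large. We make no claim about the conjectures for several variables posed in \cite{Ye} and \cite{Ab}.
\end{rem}

\end{document}
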